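\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\setenumerate[1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\title[Rank bounds for pinched matrix factorizations]
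{Exponential rank bounds for pinched matrix factorizations and free complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Iyengar and Walker asked whether the rank of a finite free complex with
  nonzero homology of finite length grows exponentially with the dimension
  of the ring. Buchweitz, Greuel and Schreyer conjectured such growth for
  matrix factorizations. We prove exponential lower bounds in both
  situations, over any Noetherian local ring, provided that the elementary
  divisors along each arc have orders within a fixed factor $K$ of each
  other. The orders themselves may be arbitrarily large. For $K=1$ our
  bounds are sharp. We give applications to hypersurfaces, to cones of
  matrices and to torus actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(S,\m)$ be a Noetherian local ring of dimension $n\geq 1$ and let
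$f\in S$. A matrix factorization of $f$ is a finite free $\ZZ/2$-graded
module $D=D_0\oplus D_1$ with an odd endomorphism $d$ such that $d^2=f$.
Its rank is the rank of $D_0\oplus D_1$. We allow $f=0$, so a finite free
complex becomes a matrix factorization when its grading is read modulo $2$.
We call $D$ \emph{isolated} if $D\neq0$, the entries of $d$ lie in $\m$,
and $D$ is contractible away from the closed point.

Two open problems concern the rank of such an object. Iyengar and Walker
\cite{IW} found complexes with nonzero homology of finite length and rank
less than $2^n$. They asked whether there is a constant $c>1$ such that the
rank is always at least $c^n$ when $S$ is regular. The conjecture of
Buchweitz, Greuel and Schreyer \cite{BGS} implies that
$\rk D\geq 2^{\lfloor (n+1)/2\rfloor}$ if $S$ is a power series ring and
$f$ has an isolated singularity.

An \emph{arc} is a local homomorphism from $S$ to a discrete valuation ring
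$(V,v)$ that does not kill $\m$. Along an arc an isolated $D$ becomes a
direct sum of factorizations $(a_i,b_i)$ by $1\times1$ matrices. The
positive integers $\min(v(a_i),v(b_i))$ are the \emph{lengths} of $D$ along
the arc. We say that $D$ is \emph{$K$-pinched} if, along each arc, the
largest length is at most $K$ times the smallest one. Put
\begin{equation}
  \label{eq:gamma}
  \gamma(1)=2,\qquad
  \gamma(K)=\exp\Big(\frac{4}{\pi^2K}\Big)\quad\text{for $K>1$.}
\end{equation}

\begin{theorem}[see Theorem~\ref{t:main}]
  \label{t:intro}
  Assume that $S$ contains a field, and let $D$ be an isolated $K$-pinched
  matrix factorization. Then
  \[
    \rk D\geq\gamma(K)^{n/2}.
  \]
  If $D$ comes from a finite free complex, then $\rk D\geq\gamma(K)^n$.
  If $S$ contains no field, both bounds hold with $n-1$ in place of $n$.
\end{theorem}

This answers the question of Iyengar and Walker for $K$-pinched complexes,
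for every fixed $K$ and uniformly in the characteristic. For $K=1$ the
bounds are attained by Koszul complexes and by the Clifford factorizations
of split quadrics in an even number of variables. For $K=1$ and even $n$ the
first bound is the one predicted by Buchweitz, Greuel and Schreyer.

We do not settle either problem in full. Every isolated $D$ is $K$-pinched
for some $K$, but $\gamma(K)$ tends to $1$ as $K$ grows.

The pinching condition does not restrict the degrees of the entries, the
length of the homology, or the singularities of $S$. For fixed $K$ it is
preserved by duals, tensor products, external products and finite base
change. The complexes of Iyengar and Walker are $2$-pinched
(Example~\ref{ex:IW}). So these operations cannot turn their examples into
complexes of subexponential rank.

Let us compare Theorem~\ref{t:intro} with earlier work. Walker \cite{Walker}
proved the bound $2^n$ for resolutions of modules over regular local rings
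in which $2$ is invertible. VandeBogert \cite{VdB} proved it for all finite
free complexes over regular rings of characteristic $2$. His argument uses a
free flag, which a matrix factorization need not have. For complexes in
characteristic zero, and for matrix factorizations, the general bounds that
we know in the literature are linear in $n$, see for example
\cite{ABI,Erman}. For Ulrich bundles on a smooth hypersurface there are the
linear bounds of \cite{LRT}, and Dhillon, Ramanathan and Visscher \cite{DRV}
found an exponentially large divisor of the rank that depends on the prime
factors of the degree.

The article has two parts. Section~\ref{s:isolated} contains the formal
properties of pinching and a reduction to positive characteristic.
Section~\ref{s:blowup} contains the proof. We blow up two ideals of minors
of $d$, so that the cycles and the boundaries become vector bundles. Pinching
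says that these two bundles differ by a controlled twist along the
exceptional divisor. We then follow the multiples of a single cycle through
$n$ connecting homomorphisms. This gives an inequality for real polynomials
(Proposition~\ref{p:inequality}), which we apply to a modified Chebyshev
polynomial. Applications are in section~\ref{s:applications}, and an
estimate for cohomology is in the appendix.

Several of our tools are borrowed. Testing complexes against line bundles on
$(\PP^1)^{n-1}$ is the idea of Eisenbud and Schreyer \cite{ES}, extended to
complexes with homology by Eisenbud and Erman \cite{EE}. The use of Frobenius
to make such tests work on singular varieties is due to Iyengar, Ma and
Walker \cite{IMW}. Chebyshev polynomials play a similar role in the work of
Borwein, Erd\'elyi and K\'os \cite{BEK} on zeros of high multiplicity.

\section{Isolated matrix factorizations}
\label{s:isolated}

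Throughout this section $(S,\m)$ is a Noetherian local ring of dimension
$n\geq1$, and $K\geq1$ is a real number. A bar over an ideal denotes its
integral closure. Varieties are integral.

\subsection{Definitions}

A matrix factorization $(D,d)$ is \emph{contractible} if $dh+hd=1$ for some
odd endomorphism $h$. A scalar $g$ is \emph{null-homotopic} on $D$ if
$dh+hd=g$ for some odd $h$. We write $I_j=I_j(D)$ for the ideal generated by
the $j\times j$ minors of $d\colon D\to D$, with $I_0=S$.

\begin{definition}
  A matrix factorization $D\neq0$ is \textbf{isolated} if $I_1\subset\m$ and
  $D\otimes\kappa(\p)$ is contractible for every prime $\p\neq\m$. It is
  \textbf{pointed} if $d^2=0$ and there is a homogeneous element
  $e\in D\setminus\m D$ with $de=0$.
\end{definition}

Over a field, a factorization of a nonzero element is contractible and has
invertible $d$. A factorization of zero is contractible if and only if it is
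exact. In both cases contractibility forces $\rk D_0=\rk D_1$. It follows that
$D$ is isolated if and only if $D_0$ and $D_1$ have the same rank $r\geq1$,
$I_1\subset\m$, and $I_r$ is $\m$-primary. Then $I_1$ is $\m$-primary as well.

\begin{example}
  \label{ex:complex}
  A minimal finite free complex with nonzero homology of finite length is
  isolated. It is also pointed: take for $e$ a basis element of the nonzero
  term of lowest homological degree.
\end{example}

\subsection{Arcs and pinching}

Let $D$ be isolated of rank $2r$ and let $S\to V$ be an arc. Then
$D\otimes V$ is a direct sum of $r$ factorizations $(a_i,b_i)$ with
$a_ib_i=f$ in $V$. Indeed, if $f\neq0$ in $V$, put one component of $d$ in
Smith normal form; the other one is then diagonal too. If $f=0$ in $V$, write
$D_i\otimes V=Z_i\oplus C_i$, where $Z_i$ is the module of cycles. The maps
$C_0\to Z_1$ and $C_1\to Z_0$ are isomorphisms over the fraction field, and we
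put both in Smith normal form.

Order the lengths $\ell_i=\min(v(a_i),v(b_i))$ so that
$0<\ell_1\leq\dots\leq\ell_r<\infty$. Since $v(a_i)+v(b_i)=v(f)$, they are
the $r$ smallest of the $2r$ numbers $v(a_i)$, $v(b_i)$. Hence
\begin{equation}
  \label{eq:minors}
  v(I_j)=\ell_1+\dots+\ell_j\qquad\text{for $0\leq j\leq r$.}
\end{equation}
The scalars that are null-homotopic on $(a_i,b_i)$ form the ideal generated
by $a_i$ and $b_i$. Therefore
\begin{equation}
  \label{eq:longest}
  \ell_r=\min\{v(g)\mid \text{$g\in V$ is null-homotopic on $D\otimes V$}\}.
\end{equation}

\begin{definition}
  An isolated matrix factorization is \textbf{$K$-pinched} if
  $\ell_r\leq K\ell_1$ along every arc.
\end{definition}

\begin{lemma}
  \label{l:criteria}
  Let $D$ be isolated of rank $2r$, and let $K=\alpha/\beta$ with positive
  integers $\alpha$, $\beta$.
  \begin{enumerate}
  \item \label{i:minors}
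    $D$ is $K$-pinched if and only if
    $I_{r-1}^\beta I_1^\alpha\subset\overline{I_r^\beta}$.
  \item \label{i:homotopy}
    $D$ is $K$-pinched if $I_1^\alpha\subset\overline{J^\beta}$ for some
    ideal $J$ of null-homotopic scalars.
  \end{enumerate}
  In particular, every isolated $D$ is $K$-pinched for large $K$.
\end{lemma}

\begin{proof}
  Integral closure can be tested on homomorphisms to discrete valuation rings
  \cite[Section~6.8]{HS}. Since $I_r$ is $\m$-primary and $I_1\subset\m$,
  only arcs impose a condition in \ref{i:minors}. Now use \eqref{eq:minors}
  for \ref{i:minors} and \eqref{eq:longest} for \ref{i:homotopy}. The last
  claim holds because $I_r$ contains a power of $I_1$.
\end{proof}

\subsection{Base change and tensor products}

\begin{lemma}
  \label{l:operations}
  Let $D$ be isolated and $K$-pinched. Then so are the following objects.
  \begin{enumerate}
  \item \label{i:base}
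    The base change $D\otimes S'$, where $S\to S'$ is a local homomorphism to
    a Noetherian local ring of positive dimension such that $\m S'$ is
    primary to the maximal ideal.
  \item \label{i:end}
    The dual $D^\vee$, the tensor product of $D$ with any isolated
    $K$-pinched factorization, and hence $\End(D)=D\otimes D^\vee$.
  \item \label{i:external}
    The external power $D^{\boxtimes M}$ over $\cO_{X^M,(x,\dots,x)}$, if
    $S=\cO_{X,x}$ for a closed point $x$ of a variety $X$ over an
    algebraically closed field.
  \end{enumerate}
  Moreover, $\End(D)$ is pointed, and the objects in \ref{i:base} and
  \ref{i:external} are pointed if $D$ is.
\end{lemma}

\begin{proof}
  In \ref{i:base}, non-maximal primes and arcs of $S'$ give non-maximal
  primes and arcs of $S$. The dual has the same ideals $I_j$ as $D$.

  Consider an internal or external tensor product. At a non-closed point one
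  of the factors is contractible, so the product is contractible. Along an
  arc, let $\lambda_i$ and $\mu_i$ be the smallest and the largest length of
  the $i$-th factor. In the external case we put $\lambda_i=\mu_i=\infty$ if
  the $i$-th component of the arc is constant; this does not happen for all
  $i$. The smallest length of the product is at least $\min_i\lambda_i$.
  A scalar that is null-homotopic on one factor is null-homotopic on the
  product. By \eqref{eq:longest} the largest length is therefore at most
  $\min_i\mu_i\leq K\min_i\lambda_i$.

  The required cycles are $\mathrm{id}_D$, $e\otimes1$ and $e^{\boxtimes M}$.
\end{proof}

\subsection{Reduction to positive characteristic}

We use Hochster's finiteness theorem \cite[Theorem~8.4.1]{BH} in the
following form. Suppose that a finite system of polynomial equations over
$\ZZ$ has a solution $(x_1,\dots,x_n,y_1,\dots,y_s)$ in a Noetherian local
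ring containing a field, where $x_1,\dots,x_n$ is a system of parameters.
Then it has such a solution in the local ring of a closed point on a variety
over a finite field.

\begin{lemma}
  \label{l:reduction}
  Assume that $S$ contains a field and that $K$ is rational. Let $A$ be
  isolated, pointed and $K$-pinched. Then there is a factorization with the
  same three properties and the same rank over the local ring of a closed
  point on an $n$-dimensional variety over $\overline{\mathbb F}_p$, for some
  prime $p$.
\end{lemma}

\begin{proof}
  Let $\rk A=2r$ and $K=\alpha/\beta$. Choose a system of parameters
  $x_1,\dots,x_n$. For large $N$ the following statements are true, and each
  of them is a finite set of polynomial equations with auxiliary unknowns:
  \begin{itemize}
  \item $d$ is odd, $e$ is homogeneous of a given parity, $d^2=0$, $de=0$,
    and the coordinates of $e$ generate the unit ideal;
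  \item the $N$-th power of each entry of $d$ lies in $(x_1,\dots,x_n)$, and
    each $x_i^N$ lies in $I_r$;
  \item each product of minors generating $I_{r-1}^\beta I_1^\alpha$
    satisfies an equation of integral dependence of degree $N$ over
    $I_r^\beta$.
  \end{itemize}
  By Lemma~\ref{l:criteria}, any solution in which the $x_i$ form a system of
  parameters is isolated, pointed and $K$-pinched. Hochster's theorem gives a
  solution on a variety over a finite field. Extend the field to its
  algebraic closure, pick a point above the given one and an irreducible
  component through it, and apply Lemma~\ref{l:operations}\ref{i:base}.
\end{proof}

\section{Rank bounds arising from blowing-ups}
\label{s:blowup}

In sections~\ref{s:flatten} to~\ref{s:nodes} we work in the following setting.
The field $k$ is algebraically closed of characteristic $p>0$, and $S$ is the
local ring of a closed point on a $k$-variety of dimension $n\geq2$. We put
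$m=n-1$. The number $K=\alpha/\beta\geq1$ is rational, and $(A,d,e)$ is
isolated, pointed and $K$-pinched of rank $R=2r$.

\subsection{Cycles and boundaries on a blowing-up}
\label{s:flatten}

Let $Y$ be the normalization of the blowing-up of $\Spec S$ along $I_1I_r$.
The ideals $I_1\cO_Y$ and $I_r\cO_Y$ are invertible. Write
$I_1\cO_Y=\cO_Y(-E)$. The divisor $E$ is a projective $k$-scheme of dimension
at most $m$.

For a power $q$ of $p$ let $d^{(q)}$ be the matrix obtained by raising each
entry of $d$ to the $q$-th power, and similarly for other matrices and
vectors. We regard $d^{(q)}$ as a square-zero endomorphism of the trivial
bundle $\cA=\cO_Y^{R}$. Put
\[
  \cZ=\ker d^{(q)},\qquad \cB=\im d^{(q)},\qquad N=\lceil Kq\rceil.
\]

\begin{proposition}
  \label{p:bundles}
  The sequence
  \begin{equation}
    \label{eq:ses}
    0\to\cZ\to\cA\to\cB\to0
  \end{equation}
  is an exact sequence of vector bundles on $Y$, the vector $e^{(q)}$ is a
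  nowhere vanishing section of $\cZ$, and
  \begin{equation}
    \label{eq:sandwich}
    \cZ(-NE)\subset\cB\subset\cZ(-qE).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\cO$ be a local ring of $Y$, let $t$ generate $I_1\cO$, and let
  $\Delta$ be an $r\times r$ minor that generates $I_r\cO$. Write
  $\Delta=\det(\rho d\iota)$, where $\iota\colon\cO^r\to\cO^R$ is a coordinate
  inclusion and $\rho\colon\cO^R\to\cO^r$ is a coordinate projection. Over the
  function field put $h_0=\iota(\rho d\iota)^{-1}\rho$. By Cramer's rule the
  entries of $h_0$ lie in $\Delta^{-1}I_{r-1}\cO$, and those of $dh_0$ and
  $h_0d$ lie in $\Delta^{-1}I_r\cO=\cO$.

  Over the function field we have $\ker d=\im d=\im(d\iota)$, and hence
  $dh_0d=d$. So the matrix $u=dh_0+h_0d-1$, which has entries in $\cO$,
  satisfies $du=ud=0$. This gives $\im u\subset\ker d=\im d\subset\ker u$,
  that is, $u^2=0$. Put $h=h_0(1-u)$. Then
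  \[
    dh+hd=(1+u)(1-u)=1.
  \]
  The matrix $dh$ has entries in $\cO$, and $h$ has entries in
  $\Delta^{-1}I_{r-1}\cO$.

  Let $w$ be an entry of $h$. Since $\cO$ is normal,
  Lemma~\ref{l:criteria}\ref{i:minors} gives $w^\beta t^\alpha\in\cO$. As
  $N\beta\geq q\alpha$ we get $(w^qt^N)^\beta\in\cO$, and so $w^qt^N\in\cO$.
  Thus $t^Nh^{(q)}$ has entries in $\cO$.

  Frobenius is a ring homomorphism, so $d^{(q)}h^{(q)}+h^{(q)}d^{(q)}=1$.
  Hence $d^{(q)}h^{(q)}$ is an idempotent over $\cO$ whose image is the stalk
  of $\cZ$. This shows that $\cZ$ is a subbundle of $\cA$. For $z$ in the stalk
  of $\cZ$ we have $t^Nz=d^{(q)}(t^Nh^{(q)}z)$, which is the first inclusion in
  \eqref{eq:sandwich}. The second one holds because
  $\cB\subset t^q\cA\cap\cZ=t^q\cZ$ locally. Finally, $e^{(q)}$ is a cycle and
  one of its coordinates is a unit of $S$.
\end{proof}

Choose $x_1,\dots,x_n$ generating a reduction of $I_1$. These elements
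generate $\cO_Y(-E)$, so they define a morphism $Y\to\PP^m_k$. Its restriction
to $E$ is surjective. Indeed, $Y$ surjects onto the blowing-up of
$(x_1,\dots,x_n)$, whose closed fiber is $\PP^m_k$ because a system of
parameters is analytically independent.

Let $T=(\PP^1_k)^m$. Multiplication of binary linear forms is a finite flat
morphism $T\to\PP^m_k$ that pulls $\cO(1)$ back to $\cO(1,\dots,1)$. Put
$Y'=Y\times_{\PP^m}T$, let $g\colon Y'\to T$ be the projection, and let
$E'\subset Y'$ be the pullback of $E$. Then $Y'\to Y$ is finite and flat,
\[
  \cO_{Y'}(-E')\cong g^*\cO(1,\dots,1),
\]
and $E'$ is a projective $k$-scheme of dimension $m$ that surjects onto $T$.
We denote by $\delta>0$ the generic degree of $E'\to T$. None of these data
depends on $q$.

\subsection{An inequality for polynomials}
\label{s:inequality}

Given real numbers $y_1,\dots,y_m\geq1$, we put
\[
  Q(y)=\prod_{i=1}^m\Big(1-\frac{y}{y_i}\Big),\qquad
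  \nu(y)=\#\{i\mid y_i<y\},
\]
and
\[
  \Omega=\{y\in\mathbb R\mid \nu(y)+1<y<\nu(y)+2+n(K-1)\}.
\]
Note that $\Omega\subset(1,Kn+1)$.

\begin{proposition}
  \label{p:inequality}
  For all $y_1,\dots,y_m\geq1$ we have
  \[
    \frac1n\leq R\int_\Omega|Q(y)|\,dy.
  \]
\end{proposition}

\begin{proof}
  Let $q$ be a power of $p$, and put
  \[
    \mathcal M=g^*\cO\big(\lfloor q(y_1-1)\rfloor,\dots,
    \lfloor q(y_m-1)\rfloor\big).
  \]
  For a vector bundle $\cG$ on $Y$ and integers $a\geq b$, let $\cG[a,b]$ be
  the pullback of $\cG(aE)/\cG(bE)$ to $Y'$, tensored with $\mathcal M$. Its
  cohomology is finite dimensional over $k$ and vanishes in degrees greater
  than $m$. There are natural maps $\cG[a,b]\to\cG[a',b']$ for $a\leq a'$ and
  $b\leq b'$. The sequence \eqref{eq:ses} gives exact sequences
  \begin{equation}
    \label{eq:ses-ab}
    0\to\cZ[a,b]\to\cA[a,b]\to\cB[a,b]\to0
  \end{equation}
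  that are compatible with these maps. The inclusions \eqref{eq:sandwich} give
  maps
  \begin{equation}
    \label{eq:shifts}
    \cZ[a,b]\to\cB[a+N,b+N],\qquad \cB[a,b]\to\cZ[a-q,b-q].
  \end{equation}
  Put $c=n(N-q)\geq0$ and $\tau=q+c$.

  \textbf{Step 1: the multiples of the cycle.}
  Let $V=H^0(\cO[0,-\tau])$. We define linear maps
  \[
    \theta_j\colon V\to H^j(\cZ[jN,jN-\tau]),\qquad 0\leq j\leq n.
  \]
  The map $\theta_0$ is multiplication by $e^{(q)}$. Given $\theta_j$, compose
  it with the first map in \eqref{eq:shifts} to obtain
  \[
    \theta'_j\colon V\to H^j\big(\cB[(j+1)N,(j+1)N-\tau]\big).
  \]
  Then $\theta_{j+1}$ is $\theta_j'$ followed by the connecting homomorphism of
  \eqref{eq:ses-ab}.

  Put $a_j=jq+c$ and $b_j=(j-1)q$. For $0\leq j\leq n$ we have $j(N-q)\leq c$,
  so $jN\leq a_j$ and $jN-\tau\leq b_j$. Let $r_j$ be the rank of the
  composition
  \[
    \bar\theta_j\colon V\xrightarrow{\theta_j}H^j(\cZ[jN,jN-\tau])
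    \to H^j(\cZ[a_j,b_j]).
  \]
  Since $n>m$ we have $r_n=0$.

  \textbf{Step 2: the loss of rank in one step.}
  Let $0\leq j\leq m$, and let
  \[
    \psi_j\colon V\to H^j(\cB[a_{j+1},b_{j+1}])
  \]
  be $\theta'_j$ followed by the natural map. The second map in
  \eqref{eq:shifts} goes from $\cB[a_{j+1},b_{j+1}]$ to $\cZ[a_j,b_j]$. Its
  composition with $\psi_j$ is $\bar\theta_j$, because all maps of sheaves
  involved come from inclusions inside $\cZ(aE)$ for large $a$. Hence
  $r_j\leq\rk\psi_j$.

  On the other hand, $\psi_j$ followed by the connecting homomorphism of
  \eqref{eq:ses-ab} is $\bar\theta_{j+1}$, by naturality. The kernel of this
  connecting homomorphism is a quotient of $H^j(\cA[a_{j+1},b_{j+1}])$.
  Therefore
  \[
    r_j\leq r_{j+1}+R\cdot h^j(\cO[a_{j+1},b_{j+1}]).
  \]
  The sheaf $\cO[a,b]$ has a filtration with subquotients
  $\mathcal L_s=\cO[s,s-1]$ for $b<s\leq a$. Summing over $j$ we obtain
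  \begin{equation}
    \label{eq:upper}
    r_0\leq R\sum_{j=0}^m\ \sum_{jq<s\leq(j+1)q+c}h^j(\mathcal L_s).
  \end{equation}

  \textbf{Step 3: the initial rank.}
  The section $e^{(q)}$ vanishes nowhere, so it induces an injection
  $\cO[0,-q]\to\cZ[c,-q]=\cZ[a_0,b_0]$. Hence $r_0$ is the rank of
  $H^0(\cO[0,-\tau])\to H^0(\cO[0,-q])$. This rank is at least
  $h^0(\cO[0,-q])-h^1(\cO[-q,-\tau])$. Using the same filtration we get
  \begin{equation}
    \label{eq:lower}
    r_0\geq\sum_{-q<s\leq0}h^0(\mathcal L_s)
    -\sum_{-\tau<s\leq0}h^1(\mathcal L_s).
  \end{equation}

  \textbf{Step 4: the limit $q\to\infty$.}
  The sheaf $\mathcal L_s$ is the pullback to $E'$ of the line bundle on $T$
  with degrees $\lfloor q(y_i-1)\rfloor-s$. These degrees are $q(y_i-y)+O(1)$
  for $y=1+s/q$. Define $\Phi_j(y)=|Q(y)|$ if $\nu(y)=j$, and $\Phi_j(y)=0$
  otherwise. This function is continuous. By Lemma~\ref{l:asymptotic} and the
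  K\"unneth formula \eqref{eq:kuenneth},
  \[
    h^j(\mathcal L_s)
    =\delta\,y_1\cdots y_m\;q^m\,\Phi_j(1+s/q)+O(q^{m-1}),
  \]
  uniformly for the $O(q)$ values of $s$ that occur in \eqref{eq:upper} and
  \eqref{eq:lower}. We have $\nu(y)=0$ for $y\leq1$. So the second sum in
  \eqref{eq:lower} is $O(q^m)$.

  Combine \eqref{eq:upper} and \eqref{eq:lower}, divide by
  $\delta y_1\cdots y_mq^{m+1}$, and let $q$ tend to infinity. The sums become
  Riemann sums, and $c/q$ tends to $n(K-1)$. We obtain
  \[
    \int_0^1Q(y)\,dy\leq R\sum_{j=0}^m\int_{j+1}^{j+2+n(K-1)}\Phi_j(y)\,dy
    =R\int_\Omega|Q(y)|\,dy.
  \]
  On $[0,1]$ we have $Q(y)\geq(1-y)^m$, so the left side is at least $1/n$.
\end{proof}

\subsection{Choice of the roots}
\label{s:nodes}

We will use the following observation twice. If the integers $1,\dots,b$ occur
among the $y_i$, then $\nu(y)\geq y-1$ for $y\leq b+1$, and hence
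\begin{equation}
  \label{eq:omega}
  \Omega\subset(b+1,Kn+1).
\end{equation}

\begin{proposition}
  \label{p:asymptotic-bound}
  There are constants $n_0$ and $C$, depending only on $K$, such that
  $R\geq\gamma(K)^n/n^{C}$ whenever $n\geq n_0$.
\end{proposition}

\begin{proof}[Proof for $K>1$]
  Put $W=Kn+1$, $\kappa=\pi^2W/(4m^2)$ and $b=\lfloor1/\kappa\rfloor$. Then
  $b=4n/(\pi^2K)+O(1)$, so $9\leq b<m$ for large $n$.

  Let $P(y)=T_m(1-2y/W)$, where $T_m$ is the Chebyshev polynomial of degree
  $m$. We have $P(0)=1$ and $|P|\leq1$ on $[0,W]$. The roots of $P$ are
  \[
    z_j=W\sin^2\frac{(2j-1)\pi}{4m},\qquad 1\leq j\leq m.
  \]
  From $2x/\pi\leq\sin x\leq x$ on $[0,\pi/2]$ we get
  $\kappa j^2/\pi^2\leq z_j\leq\kappa j^2$. In particular $z_j\leq j$ for
  $j\leq b$, and $z_j>j/\pi^2>1$ for $j>b$.

  We move the first $b$ roots to the integers: put $y_j=j$ for $j\leq b$ and
  $y_j=z_j$ for $j>b$. If $y\in\Omega$, then $b+1<y<W$ by \eqref{eq:omega}, and
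  \[
    |Q(y)|=|P(y)|\prod_{j=1}^b\frac{z_j}{j}\cdot\frac{y-j}{y-z_j}
    \leq\prod_{j=1}^b\kappa j\leq\frac{b!}{b^b}.
  \]
  Proposition~\ref{p:inequality} now gives $R\geq b^b/(b!\,Kn^2)$. The claim
  follows from Stirling's formula.
\end{proof}

\begin{proof}[Proof for $K=1$]
  Let $b=\lfloor m/2\rfloor$. Put $y_j=j$ for $j\leq b$ and $y_j=j+2$ for
  $j>b$. For $y\geq b+2$ we have $\nu(y)\leq y-2$, so $y\notin\Omega$. Together
  with \eqref{eq:omega} this shows $\Omega\subset(b+1,b+2)$. On this interval
  \[
    |Q(y)|\leq\prod_{j=1}^b\frac{b+2-j}{j}\prod_{j=b+1}^m\frac{j+1-b}{j+2}
    =(b+1)(m+3)\binom{m+3}{b+2}^{-1}.
  \]
  The binomial coefficient is a middle one, so it is at least $2^{m+3}/(m+4)$.
  Now apply Proposition~\ref{p:inequality}.
\end{proof}

\subsection{The general case}

We return to an arbitrary Noetherian local ring $S$ of dimension $n\geq1$ and
a real number $K\geq1$. Recall the function $\gamma$ from \eqref{eq:gamma}.

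\begin{theorem}
  \label{t:main}
  Let $D$ be an isolated $K$-pinched matrix factorization over $S$. Put $n'=n$
  if $S$ contains a field, and $n'=n-1$ otherwise.
  \begin{enumerate}
  \item \label{i:pointed} If $D$ is pointed, then $\rk D\geq\gamma(K)^{n'}$.
  \item \label{i:general} In any case $\rk D\geq\gamma(K)^{n'/2}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part \ref{i:general} follows by applying \ref{i:pointed} to $\End(D)$, see
  Lemma~\ref{l:operations}. Let us prove \ref{i:pointed}.

  If $S$ contains no field, its residue characteristic $p$ is positive, and
  $S/pS$ contains a field and has dimension at least $n-1$. There is nothing
  to prove if $n'=0$. So by Lemma~\ref{l:operations}\ref{i:base} we may assume
  that $S$ contains a field. We may also assume that $K$ is rational: $D$ is
  $K'$-pinched for all $K'>K$, and $\gamma$ is continuous on $(1,\infty)$. By
  Lemma~\ref{l:reduction} we may then assume that $S$ is the local ring of a
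  closed point on a variety over $\overline{\mathbb F}_p$.

  The external power $D^{\boxtimes M}$ is isolated, pointed and $K$-pinched on
  a variety of dimension $nM$. For large $M$,
  Proposition~\ref{p:asymptotic-bound} gives
  \[
    (\rk D)^M\geq\gamma(K)^{nM}/(nM)^C.
  \]
  Take $M$-th roots and let $M$ tend to infinity.
\end{proof}

In view of Example~\ref{ex:complex}, this proves Theorem~\ref{t:intro}.

\subsection{Applications}
\label{s:applications}

We first spell out the result for complexes. If $F$ is a finite free complex
with nonzero homology of finite length, we write $I_1(F)$ for the ideal of
entries of its minimal model.

\begin{corollary}
  \label{c:complexes}
  Let $S$ be an $n$-dimensional Noetherian local ring containing a field, and
  let $F$ be a finite free complex with nonzero homology of finite length. Let
  $J$ be the annihilator of $F$ in the homotopy category. If
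  $I_1(F)^K\subset\overline J$ for an integer $K\geq1$, then
  $\rk F\geq\gamma(K)^n$.
\end{corollary}

\begin{proof}
  We may assume that $n\geq1$ and that $F$ is minimal. Use
  Lemma~\ref{l:criteria}\ref{i:homotopy} and
  Theorem~\ref{t:main}\ref{i:pointed}.
\end{proof}

\begin{example}
  \label{ex:IW}
  Let $S$ be regular of dimension $n\geq8$ with residue field $k$ of
  characteristic different from $2$. Iyengar and Walker \cite{IW} construct a
  complex of rank less than $2^n$ whose homology is $k$ in two adjacent degrees
  and zero elsewhere. In the derived category it is an extension of two shifts
  of $k$, so $\m^2$ annihilates it. Hence it is $2$-pinched. Thus the bound
  $2^n$, valid for $K=1$, fails for $K=2$. Corollary~\ref{c:complexes} gives
  the bound $1.22^n$ for $K=2$.
\end{example}

The next bound depends on the degree of the hypersurface only through a ratio.

\begin{corollary}
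  Let $f$ be a form of degree $N$ in $n\geq3$ variables over a field, and
  assume that it defines a smooth projective hypersurface. Let
  $(\varphi,\psi)$ be a graded matrix factorization of $f$ by $r\times r$
  matrices, $r\geq1$. Assume that all nonzero entries have degree at least
  $\epsilon N$, where $\epsilon>0$. Then
  \[
    r\geq\tfrac12\exp(2\epsilon n/\pi^2),
  \]
  and the maximal Cohen--Macaulay module $\operatorname{coker}\varphi$ has rank
  at least $\epsilon r$.
\end{corollary}

\begin{proof}
  Localize at the irrelevant ideal $\m$. The element $f$ is null-homotopic, and
  so are its partial derivatives, as one sees by differentiating $d^2=f$. These
  elements generate an $\m$-primary ideal $J$ with generators of degree at most
  $N$, so $\m^N\subset\overline J$. Along any arc we therefore have
  $\ell_r\leq Nv(\m)$ and $\ell_1\geq\epsilon Nv(\m)$. Hence the factorization
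  is isolated and $(1/\epsilon)$-pinched, and
  Theorem~\ref{t:main}\ref{i:general} gives the bound on $r$. The form $f$ is
  irreducible, so $\det\varphi$ is a scalar multiple of $f^\rho$, where $\rho$
  is the rank of the cokernel. Comparing degrees gives
  $\rho N\geq r\epsilon N$.
\end{proof}

Since $S$ may be singular, we can also bound the dimension of nonlinear
families of matrices.

\begin{corollary}
  Over an algebraically closed field, let $C$ be a closed irreducible cone of
  pairs $(\varphi,\psi)$ of $r\times r$ matrices such that
  $\varphi\psi=\psi\varphi$ is scalar. Assume that
  $\rk\varphi+\rk\psi\geq r$ at each nonzero point of $C$. Then
  \[
    \dim C\leq2\log_2(2r).
  \]
  This is sharp whenever $r$ is a power of $2$.
\end{corollary}

\begin{proof}
  We may assume that $\dim C\geq1$. The tautological factorization over the
  local ring of $C$ at the origin is isolated. The $r\times r$ minors of $d$
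  are forms of degree $r$ that have no common zero on $C\setminus\{0\}$. So
  $\m^r\subset\overline{I_r}$, and the factorization is $1$-pinched by
  Lemma~\ref{l:criteria}\ref{i:minors}. Now use
  Theorem~\ref{t:main}\ref{i:general}. For sharpness, take the tensor product
  of the factorizations $(u_i,w_i)$ of $u_iw_i$ for $1\leq i\leq s$. It defines
  a linear cone of dimension $2s$ with $2r=2^s$.
\end{proof}

Halperin's toral rank conjecture predicts that the total Betti number in the
following corollary is at least $2^n$.

\begin{corollary}
  Let $G=(S^1)^n$ act smoothly on a nonempty connected closed manifold $X$.
  Assume that the kernel of $H^*(BG;\QQ)\to H^*_G(X;\QQ)$ contains a homogeneous
  system of parameters of cohomological degrees at most $2N$. Assume also that
  the differentials $d_j$ in the Serre spectral sequence of the Borel fibration
  vanish for $2\leq j<2a$, where $a\geq1$. Then $a\leq N$, and
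  \[
    \dim H^*(X;\QQ)\geq\gamma(N/a)^n.
  \]
\end{corollary}

\begin{proof}
  We use the minimal Hirsch--Brown model \cite{AP}. This is a differential
  graded module $H^*(BG)\otimes H^*(X)$ that is $H^*(BG)$-linearly homotopy
  equivalent to a differential graded algebra computing $H^*_G(X)$. Its
  differential has entries in the irrelevant ideal $\m$, and its $\m$-adic
  filtration gives the Serre spectral sequence. By our second assumption the
  entries lie in $\m^a$. The given parameters are boundaries in the algebra, so
  they are null-homotopic on the model. The element $1\otimes1$ is a cycle for
  degree reasons. After localizing at $\m$, the model is therefore isolated and
  pointed, with $av(\m)\leq\ell_1\leq\ell_r\leq Nv(\m)$ along every arc. Apply
  Theorem~\ref{t:main}\ref{i:pointed}.
\end{proof}

Our proof uses the second inclusion in \eqref{eq:sandwich} for all boundaries
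at once. A single short length is enough to spoil it, and we do not know how
to avoid this.

\begin{question}
  Can $\gamma(K)$ in Theorem~\ref{t:main} be replaced by a constant $c>1$ that
  does not depend on $K$? This would answer the question of Iyengar and Walker
  in full.
\end{question}

\appendix

\section{Cohomology over a product of projective lines}

Let $k$ be algebraically closed and $T=(\PP^1_k)^m$ with $m\geq1$. For
$a\in\ZZ^m$ put $|a|=1+\sum_i|a_i|$. The K\"unneth formula reads
\begin{equation}
  \label{eq:kuenneth}
  h^j(T,\cO(a))=\sum_{\#I=j}\ \prod_{i\in I}\max(-a_i-1,0)
  \prod_{i\notin I}\max(a_i+1,0).
\end{equation}
The following estimate is standard. We include a proof because we need it
uniformly in $a$.

\begin{lemma}
  \label{l:asymptotic}
  Let $Z$ be a projective $k$-scheme of dimension at most $m$, let
  $g\colon Z\to T$ be a morphism, and let $\delta$ be the generic rank of
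  $g_*\cO_Z$. Then for every $j$
  \[
    h^j(Z,g^*\cO(a))=\delta\,h^j(T,\cO(a))+O(|a|^{m-1}).
  \]
\end{lemma}

\begin{proof}
  Let $\cG$ be a coherent sheaf on $T$ whose support has dimension at most $s$.
  We claim that $h^j(\cG(a))=O(|a|^s)$. This is clear for $s=0$. For $s>0$
  choose, for each $i$, a fiber $H_i$ of the $i$-th projection that contains no
  associated point of $\cG$. By the restriction sequence for $H_i$ and
  induction on $s$, changing $a_i$ by one changes $h^j(\cG(a))$ by
  $O(|a|^{s-1})$. The claim follows.

  The morphism $g$ is finite over a dense open subset of $T$. So the sheaves
  $R^ig_*\cO_Z$ are torsion for $i>0$. For large $c$ there is an injection
  $\cO(-c,\dots,-c)^\delta\to g_*\cO_Z$ with torsion cokernel. The Leray
  spectral sequence and the claim give
  \[
    h^j(Z,g^*\cO(a))=\delta\,h^j(T,\cO(a_1-c,\dots,a_m-c))+O(|a|^{m-1}).
  \]
  By \eqref{eq:kuenneth} the shift by $c$ changes the right side only by
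  $O(|a|^{m-1})$.
\end{proof}

\end{document}
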